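\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\va}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Optimal scales and minimal regularity in Lipschitz estimates
for locally periodic parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
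We study uniform Lipschitz estimates for the parabolic systems
$$\pa_t-\dv\big(A(x,t,x/\va,t/\ka^2)\na\big),\qquad \va,\ka>0.$$
For $A$ measurable in the periodic variables, Geng and Niu bounded the mean energy on parabolic cylinders of radius at least $\va+\ka$. We find the exact range: the bound holds on $B_r\times(-\tau^2,0)$ for $r\ge\va$ and $\tau\ge\min\{\va,\ka\}$, and for $d\ge2$ neither threshold can be lowered. We also prove that pointwise gradient bounds need structure only along one hyperplane of space-time. Across the hyperplane the coefficients may be arbitrary, which allows infinitely many layers with different microstructures, at rest or moving with any speed. The constant is independent of the hyperplane and of the frequencies. Both the codimension and the Dini condition imposed along the hyperplane are sharp.
\end{abstract}

\section{Introduction}

This paper concerns gradient bounds for the operators
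\begin{equation}\label{op}
\pa_t+\mathfrak L_\va=\pa_t-\dv\big(A(x,t,x/\va,t/\ka^2)\na\big)
\end{equation}
in $\R^{d+1}$, acting on $\R^n$-valued functions. The parameters $\va,\ka>0$ are unrelated. The coefficient $A=A(x,t,y,s)$ is real and Borel measurable, and at every point
\begin{align}
&A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|\qquad\text{for }\xi\in\R^{n\times d},\label{ell}\\
&A(x,t,y+z,s+k)=A(x,t,y,s)\qquad\text{for }(z,k)\in\Z^{d+1}.\label{per}
\end{align}
Continuity will be measured by a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{dini}
\int_0^1\omega(r)\,\frac{dr}{r}\le L .
\end{equation}

Uniform Lipschitz estimates in periodic homogenization go back to Avellaneda and Lin \cite{AL}. Geng and Shen proved them for parabolic systems with coefficients $A(x/\va,t/\va^2)$ in \cite{GS1}. In \cite{GS2} they treated $A(x/\va,t/\va^\ell)$, down to the scale $\va+\va^{\ell/2}$. Our starting point is the theorem of Geng and Niu \cite[Theorem 1.1]{GN} on \eqref{op}, which has two parts. If $A$ is H\"older continuous in $(x,t)$, then the mean of $|\na u|^2$ is uniformly bounded on parabolic cylinders of radius $r\ge\va+\ka$; this scale is regarded there as essentially optimal. If $A$ is H\"older continuous in all its variables and $\ka/\va$ converges in $[0,\infty]$, then $\na u$ is bounded pointwise, with a constant depending on the limit and on the rate of convergence.

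Two other lines of work are relevant. The first removes relations between the scales. For elliptic operators with coefficients $A(Mx)$, $A$ periodic, Niu and Zhuge \cite{NZ} obtained $W^{1,p}$ estimates independent of the matrix $M$. Recently Niu, Wang, Xu and Zhuge \cite{NWXZ} reached the Lipschitz estimate, for $A$ H\"older continuous in all variables. The second line allows discontinuities. Without fast oscillations, gradient bounds are known for laminates and composites \cite{CKV,LN,Dong,DX}. With fast oscillations, they are known across one interface \cite{JR,Zhuge}, including the self-similar parabolic case \cite{Zhang}. See also \cite{Ny} for parabolic measure under periodicity in space alone.

Our aim is to put both parts of \cite[Theorem 1.1]{GN} in their optimal form. We write $X=(x,t)$, use $|X|$ for the Euclidean norm, and set $\|X\|=\max\{|x|,|t|^{1/2}\}$. Let
$$Q_{r,\tau}=B_r\times(-\tau^2,0),\qquad Q_r=Q_{r,r},\qquad [f]_E=\Big(\fint_E|f|^2\Big)^{1/2},$$
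where $B_r=B(0,r)\subset\R^d$. All hypotheses are invariant under translation, so the results hold at every center.

The first theorem needs no more than the hypotheses of the large-scale estimate in \cite{GN}.

\begin{theorem}\label{thm1}
Let $A$ satisfy \eqref{ell}, \eqref{per} and
$|A(X,y,s)-A(X',y,s)|\le\omega(|X-X'|)$, with $\omega$ as in \eqref{dini}. Let $\pa_tu+\mathfrak L_\va u=F$ in $Q_1$, where $F\in L^p(Q_1)$ and $p>d+2$. Then
\begin{equation}\label{res1}
[\na u]_{Q_{r,\tau}}\le C\big\{[\na u]_{Q_1}+\|F\|_{L^p(Q_1)}\big\}
\end{equation}
whenever $\va\le r\le\frac12$ and $\min\{\va,\ka\}\le\tau\le\frac12$. The constant $C$ depends only on $d,n,\mu,p,L$.
\end{theorem}

Thus the spatial threshold does not involve $\ka$, and the temporal threshold is the smaller of the two scales rather than the larger. For $A(x/\va,t/\va^\ell)$ this improves the range in \cite{GS2,GN} for every $\ell\ne2$. When $\ka\ll\va$, the cylinders are much thinner in time than parabolic ones, and \eqref{res1} bounds the mean energy of each single space-time period cell.

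The second theorem weakens the hypotheses. Let $H\subset\R^{d+1}$ be a linear subspace. We call an additive subgroup $\Gamma\subset H$ \emph{$\de$-dense} if for every $h\in H$ there is $g\in\Gamma$ with $\|h-g\|\le\de$. The case $\Gamma=H$, $\de=0$ is allowed.

\begin{theorem}\label{thm2}
Let $H$ be any $d$-dimensional subspace of $\R^{d+1}$, let $\Gamma\subset H$ be a $\de$-dense subgroup, and let $M:\R^{d+1}\to\R^N$ be linear. Suppose that the measurable coefficient $a=a(x,t)$ satisfies \eqref{ell} and
\begin{equation}\label{hyp}
\|a(\cdot+h)-a\|_{L^\infty(\R^{d+1})}\le\omega\big(|h|+\dist(Mh,\Z^N)\big)\qquad\text{for all }h\in\Gamma,
\end{equation}
with $\omega$ as in \eqref{dini}. Let $\pa_tu-\dv(a\na u)=F$ in $Q_R$, where $R\le1$, $F\in L^p(Q_R)$ and $p>d+2$. Then for $0<r\le R$ with $r\ge\de$,
\begin{equation}\label{res2}
[\na u]_{Q_r}\le C\Big\{[\na u]_{Q_R}+R\Big(\fint_{Q_R}|F|^p\Big)^{1/p}\Big\}.
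\end{equation}
If $\Gamma=H$, the left side may be replaced by $\|\na u\|_{L^\infty(Q_{R/2})}$. The constant $C$ depends only on $d,n,\mu,p,N,L$, and not on $H$, $\Gamma$ or $M$.
\end{theorem}

The model case is
$$a(x,t)=A\big(\nu\cdot x-ct,\ X,\ MX\big),\qquad \Gamma=H=\{\nu\cdot x=ct\}.$$
Here $A$ is periodic in its last argument, Dini continuous in the last two, and \emph{merely measurable in the first}. Each layer may have its own microstructure. Neither the direction $\nu$ nor the speed $c$ has to be related to the periods, and the estimate is uniform from $c=0$ to $c=\infty$. For $M=0$ and $\Gamma=H=\{x_d=0\}$ one recovers the gradient bound for partially Dini coefficients in \cite{Dong}. For time-independent H\"older coefficients and $H=\{t=0\}$ one recovers the bound in \cite{NWXZ} for $R\le1$ and sources in $L^p$.

For \eqref{op}, the theorem decides exactly which variables may be rough.

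\begin{coro}\label{cor1}
Let $\mathcal V$ be a subset of the variables $x_1,\dots,x_d,t,y_1,\dots,y_d,s$. Let $A$ satisfy \eqref{ell} and \eqref{per}, and suppose that $|A(Z)-A(Z')|\le\omega(|Z-Z'|)$ whenever $Z$ and $Z'$ agree in the variables of $\mathcal V$, with $\omega$ as in \eqref{dini}. Then the following hold for $\pa_t+\mathfrak L_\va$, uniformly in $\va,\ka>0$.
\begin{enumerate}
\item[(i)] If $\mathcal V$ contains at most one of $x_1,\dots,x_d,t$, then \eqref{res2} holds for $\va+\ka\le r\le R\le1$.
\item[(ii)] If $\mathcal V\subset\{x_i,y_i\}$ for some $i$, or $\mathcal V\subset\{t,s\}$, then \eqref{res2} holds with $\|\na u\|_{L^\infty(Q_{R/2})}$ on the left.
\end{enumerate}
In each case the conclusion is false for every other $\mathcal V$.
\end{coro}

Since discontinuities across $H$ are allowed, flat boundaries can be handled by reflection.

\begin{coro}\label{cor2}
Let $a$ be as in Theorem \ref{thm2} with $H=\{x_d=0\}$. Then \eqref{res2} holds with $Q_r\cap\{x_d>0\}$ and $Q_R\cap\{x_d>0\}$ in place of $Q_r$ and $Q_R$, for solutions with zero Dirichlet data or zero conormal data on $\{x_d=0\}$.
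\end{coro}

Curved boundaries and convergence rates, which are also studied in \cite{GN}, are not treated here. Our last theorem shows that Theorems \ref{thm1} and \ref{thm2} are sharp.

\begin{theorem}\label{thm3}
Let $n=1$, $\mu=1/4$ and $F=0$.
\begin{enumerate}
\item[(a)] Let $d\ge2$. For each $C_1$ there is $c_1>0$ with the following property. If $\va,\ka\in(0,1]$, $r,\tau\in(0,\frac12]$, and $r\le c_1\va$ or $\tau\le c_1\min\{\va,\ka\}$, then $[\na u]_{Q_{r,\tau}}>C_1[\na u]_{Q_1}$ for some $A=A(y,s)$ satisfying \eqref{ell}, \eqref{per} and some solution $u$.
\item[(b)] For every subspace $H\subset\R^{d+1}$ of dimension less than $d$, there are a coefficient $a$ satisfying \eqref{ell} and invariant under $H$, and a local solution whose gradient is not locally bounded.
\item[(c)] Let $d\ge2$, and let $\omega$ be nondecreasing and concave with $\omega(0)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$. Then there are $a=a(x)$ satisfying \eqref{ell}, with modulus of continuity $\omega$, and a local solution whose gradient is not locally bounded.
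\end{enumerate}
\end{theorem}

The elliptic examples behind Theorem \ref{thm3} are the classical radial ones, see \cite{Me,JMV}; we include them for completeness. That gradient estimates can fail in one space dimension for measurable coefficients is known from Krylov \cite{Kr}. We need a periodic example with blow-up of the energy of time slices, and we construct one explicitly.

The proofs use neither correctors nor homogenized operators. If the coefficient is exactly periodic along $H$, then differences of a solution along periods are again solutions. This observation was used in \cite{MS,AKS}. We combine it with a quantitative div--curl argument to show that certain averages of the gradient and the flux control the energy and vary slowly with the scale. For static layers these are averages of the tangential gradient and the normal flux, as in \cite{CKV,Dong}. In general we divide the scales into long blocks, and on each block we replace $a$ by an exactly periodic coefficient. Periodic approximation by a pigeonhole argument appears in \cite{NZ}, and a logarithmic count of resonant scales appears, in Fourier form, in \cite{NWXZ}. Our count is made with volumes in the torus. Paying once per block rather than once per scale is what gives the exact Dini condition. The summation of errors over scales is in the spirit of \cite{AS,Shen}.

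Section 2 collects elementary estimates. Section 3 treats coefficients periodic along a hyperplane, and Section 4 passes to the condition \eqref{hyp}. Thin cylinders are studied in Section 5. Theorems \ref{thm1} and \ref{thm2} are proved in Section 6, and Theorem \ref{thm3} in Section 7.

\section{Preliminaries}

The coefficients $a,b$ below are defined on $\R^{d+1}$ and satisfy \eqref{ell}. A \emph{$b$-solution} is a weak solution of $\pa_tv=\dv(b\na v)$. A \emph{period} of $b$ is a vector $h$ with $b(\cdot+h)=b$. We use the two-sided cylinders $\Q_r(X)=\{Y:\|Y-X\|<r\}$, and write
$$\Q_r=\Q_r(0),\qquad [f]_r=[f]_{\Q_r},\qquad \Delta_hf=f(\cdot+h)-f .$$
By rescaling we mean the change of variables $(x,t)\mapsto(rx,r^2t)$.

\subsection{Energy estimates}

We recall three standard inequalities. If $v$ is a $b$-solution and $\zeta$ is a cut-off function supported in its domain, then
\begin{equation}\label{cacc}
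\int\zeta^2|\na v|^2\le C\int|v|^2\big(|\na\zeta|^2+|\zeta\pa_t\zeta|\big).
\end{equation}
If $\pa_tu-\dv(b\na u)=F$ in $E=Q_r$ or $E=\Q_r$, then
\begin{equation}\label{poin}
\Big[u-\fint_Eu\Big]_E\le Cr\big([\na u]_E+r[F]_E\big).
\end{equation}
If $S=B_\rho\times(-R^2,R^2)$, $\pa_tw-\dv(b\na w)=F+\dv f$ in $S$, and $w=0$ on the parabolic boundary $\pa_pS$, then
\begin{equation}\label{ener}
[\na w]_S\le C\big([f]_S+R[F]_S\big),
\end{equation}
with $C$ independent of $\rho$ and $R$.

\begin{lemma}\label{ext}
Let $\pa_tu-\dv(a\na u)=F$ in $Q_R$. Then $u|_{Q_{3R/4}}$ extends to a solution in $\Q_{3R/4}$, with right side $F1_{\{t<0\}}$, such that $[\na u]_{3R/4}\le C([\na u]_{Q_R}+R[F]_{Q_R})$.
\end{lemma}

\begin{proof}
Let $R=1$ and $\fint_{Q_1}u=0$. Take $\zeta$ equal to $1$ on $Q_{3/4}$ and to $0$ near $\pa_pQ_1$. Testing with $\zeta^2u$ and using \eqref{poin}, we get $\|(\zeta u)(\cdot,0)\|_{L^2}\le C([\na u]_{Q_1}+[F]_{Q_1})$. For $t>0$, use the $a$-solution in $B_1\times(0,1)$ with initial value $(\zeta u)(\cdot,0)$ and zero lateral values.
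\end{proof}

\begin{lemma}\label{diff}
Let $v$ be a $b$-solution in $\Q_{4r}$ and $\|h\|\le r$. Then $[\Delta_hv]_{2r}\le C\|h\|[\na v]_{4r}$. If $h$ is a period of $b$, then $\Delta_hv$ is a $b$-solution in $\Q_{3r}$ and
$$[\na\Delta_hv]_r\le Cr^{-1}\|h\|\,[\na v]_{4r}.$$
\end{lemma}

\begin{proof}
Cover $\Q_{2r}$ by cylinders of radius $\|h\|$, centered in $\Q_{2r}$, whose doubles have bounded overlap. Applying \eqref{poin} on the doubles gives the first estimate. The second then follows from \eqref{cacc}.
\end{proof}

\subsection{Two iteration lemmas}

\begin{lemma}\label{pert}
For $0\le j\le k$ let $R_j=2^{-j}R$ and $S_j=B_{\rho_j}\times(-R_j^2,R_j^2)$. Assume that $S_{j+1}\subset S_j$, that $|S_j|\le C_0|S_{j+1}|$, and that
\begin{equation}\label{pert0}
[\na v]_{S_l}\le C_0[\na v]_{S_j}\quad\text{for $j\le l\le k$ and every $b$-solution $v$ in $S_j$.}
\end{equation}
Let $\pa_tu-\dv(a\na u)=F$ in $S_0$, and let $v_0$ be the $b$-solution in $S_0$ with $v_0=u$ on $\pa_pS_0$. Put
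$\Theta=\sum_{j\le k}\|a-b\|_{L^\infty(S_j)}$ and $f=\sum_{j\le k}R_j[F]_{S_j}$. Then for $l\le k$,
$$[\na u]_{S_l}\le Ce^{C\Theta}\big([\na u]_{S_0}+f\big),\qquad
[\na(u-v_0)]_{S_l}\le Ce^{C\Theta}\big(\Theta[\na u]_{S_0}+f\big),$$
where $C$ depends only on $\mu$ and $C_0$.
\end{lemma}

\begin{proof}
Let $v_j$ be the $b$-solution in $S_j$ with $v_j=u$ on $\pa_pS_j$. By \eqref{ener}, $[\na(u-v_j)]_{S_j}\le Ce_j$, where
$$e_j=\|a-b\|_{L^\infty(S_j)}[\na u]_{S_j}+R_j[F]_{S_j}.$$
Write $u-v_0=u-v_l+\sum_{j<l}(v_{j+1}-v_j)$, and apply \eqref{pert0} to $v_{j+1}-v_j$ in $S_{j+1}$. This gives
\begin{equation}\label{pert1}
[\na(u-v_0)]_{S_l}\le C\sum_{j\le l}e_j .
\end{equation}
We also have $[\na v_0]_{S_l}\le C([\na u]_{S_0}+f)$, and $e_l\le Ce_{l-1}$ for $l\ge1$. Hence
$$[\na u]_{S_l}\le C\big([\na u]_{S_0}+f\big)+C\sum_{j<l}\|a-b\|_{L^\infty(S_j)}[\na u]_{S_j}.$$
The discrete Gronwall inequality yields the first estimate. Inserting it in \eqref{pert1} yields the second.
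\end{proof}

\begin{lemma}\label{seq}
Let $m_k,\xi_k,\gamma_k\ge0$ be finite sequences, and put $m_k^*=\max_{j\le k}m_j$. Suppose that $C_0\ge1$, $\xi_0\le C_0m_0$, $\sum\gamma_k\le C_0$, and
\begin{equation}\label{rec}
\xi_{k+1}\le\xi_k+\gamma_km_k^*,\qquad m_{k+1}\le C_0\xi_k+\big(\tfrac12+\gamma_k\big)m_k^*.
\end{equation}
Then $m_k\le Cm_0$, with $C$ depending only on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{rec}, $m_{k+1}\le C_0^2m_0+C_0\sum_{j\le k}\gamma_jm_j^*+\frac12m_k^*$. The right side is nondecreasing in $k$ and at least $m_0$, so it also bounds $m_{k+1}^*$. Absorb the last term and apply the discrete Gronwall inequality.
\end{proof}

\section{Operators periodic along a hyperplane}

After an orthogonal change of the variable $x$, every hyperplane has the form
$$H=\{x_d=ct\},\qquad 0\le c\le\infty,$$
where $c=\infty$ means $H=\{t=0\}$. Rescaling by $r$ replaces $c$ by $cr$. Thus $H$ is close to $\{x_d=0\}$ at scales much smaller than $1/c$, and close to $\{t=0\}$ at scales much larger than $1/c$.

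Accordingly, for a $b$-solution $v$ with flux $J=b\na v=(J_1,\dots,J_d)$, we set
\begin{align*}
\text{Case I:}&\qquad H_0=\{x_d=0\},&& W=(\pa_1v,\dots,\pa_{d-1}v,J_d);\\
\text{Case II:}&\qquad H_0=\{t=0\},&& W=\na v .
\end{align*}
Fix $0\le\varphi\in C_c^\infty(\Q_1)$ with integral one, and let $\varphi_r(x,t)=r^{-d-2}\varphi(x/r,t/r^2)$. Define
$$U(r,X)=(\varphi_r*W)(X),\qquad U(r)=U(r,0).$$
In this section the constants $C$ and $\sigma>0$ depend only on $d,n,\mu$.

\begin{lemma}\label{key}
Let $K\ge1$. Suppose that every $h\in H_0$ with $\|h\|\le1$ is within Euclidean distance $3/K$ of a period of $b$. Let $v$ be a $b$-solution in $\Q_{K+2}$ with $[\na v]_{\Q_2(X)}\le m$ for all $X\in\Q_K$. Then, in either case,
$$|U(1)-U(2)|\le CK^{-\sigma}m,\qquad [\na v]_1^2\le Cm|U(1)|+CK^{-\sigma}m^2 .$$
\end{lemma}

\begin{proof}
The assertion is trivial for bounded $K$. We assume that $K$ is large and $m=1$.

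\medskip\noindent\textbf{Step 1.} \emph{Differences along periods are small.}
Put $\mathcal N_\rho(g)=\sup_{X\in\Q_\rho}[g]_{\Q_2(X)}$, and let $h$ be a period with $\|h\|\le2$. By covering, $[\na v]_K\le C$. Applying Lemma \ref{diff} $k=d+2$ times gives $[\na\Delta_h^kv]_{4^{-k}K}\le CK^{-k}$. Hence, with $\rho_0=4^{-k-1}K$,
$$\mathcal N_{\rho_0}(\na\Delta_h^kv)\le CK^{(d+2)/2-k}\le CK^{-1}.$$
Also $\mathcal N_{\rho_0}(\na\Delta^j_hv)\le C$ for $0\le j\le k$. For an integer $l\ge1$, the identity
$$l\Delta_hg=\Delta_{lh}g-\sum_{0\le j<i<l}(\Delta_h^2g)(\cdot+jh)$$
implies
$$\mathcal N_\rho(\Delta_hg)\le 2l^{-1}\mathcal N_{\rho+2l}(g)+l\,\mathcal N_{\rho+2l}(\Delta_h^2g).$$
Take $g=\na\Delta_h^{j-1}v$ and $l=\lceil K^{\beta/2}\rceil$, where $0<\beta\le1$. A bound $CK^{-\beta}$ for $\na\Delta_h^{j+1}v$ then gives the bound $CK^{-\beta/2}$ for $\na\Delta_h^jv$, after reducing $\rho$ by at most $4\sqrt K$. We do this for $j=k-1,\dots,1$. Since $\Delta_hJ=b\na\Delta_hv$, we obtain
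\begin{equation}\label{k1}
\mathcal N_{2\sqrt K}(\Delta_h\na v)+\mathcal N_{2\sqrt K}(\Delta_hJ)\le CK^{-\sigma_1},\qquad\sigma_1=2^{-d-1}.
\end{equation}

\noindent\textbf{Step 2.} \emph{Averages of $W$ are almost constant.}
Let $D=(\na,\pa_t)$, and let $\psi\in C_c^\infty(\Q_2)$ with $\|\psi\|_{C^3}\le1$. Let $G$ be a component of $\psi*\na v$ or $\psi*J$. Then $G$ and its derivatives up to order three are bounded by $C$ in $\Q_K$.

Let $e\in H_0$ be a coordinate vector and $s=K^{-\sigma_1/2}$. Choose a period $h$ with $|h-se|\le3/K$. By \eqref{k1}, $|\Delta_hG|+|\Delta_hDG|\le CK^{-\sigma_1}$ in $\Q_{2\sqrt K}$. Taylor's formula gives
\begin{equation}\label{k2}
|\pa_eG|+|D\pa_eG|\le Cs^{-1}\big(K^{-\sigma_1}+K^{-1}+s^2\big)\le CK^{-\sigma_1/2}\quad\text{in }\Q_{2\sqrt K}.
\end{equation}
This controls the derivatives of $\psi*W$ along $H_0$.

In Case II the remaining derivative is controlled by \eqref{k2} and the identity $\pa_t\na v=\na\dv J$. In Case I we use $\pa_d\pa_iv=\pa_i\pa_dv$ for $i<d$, and
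$$\pa_d^2J_d=\pa_t\pa_dv-\sum_{i<d}\pa_d\pa_iJ_i .$$
The latter shows that the bounded function $G=\psi*J_d$ satisfies $|\pa_d^2G|\le CK^{-\sigma_1/2}$ in $\Q_{2\sqrt K}$. Taylor's formula with step $K^{\sigma_1/4}$ gives $|\pa_dG|\le CK^{-\sigma_1/4}$ in $\Q_{\sqrt K}$. Thus in both cases, with $\sigma_2=\sigma_1/4$ and for every $\psi\in C_c^\infty(\Q_2)$,
$$|D(\psi*W)|\le CK^{-\sigma_2}\|\psi\|_{C^3}\quad\text{in }\Q_{\sqrt K}.$$
Use this for $\psi=\varphi_s$ and $\psi=\varphi$, and compare both $U(s,X)$ and $U(1)$ with $(\varphi_s*\varphi*W)(0)$. We find
\begin{equation}\label{k3}
|U(s,X)-U(1)|\le Cs^{-d-8}K^{-\sigma_2}\qquad\text{for }0<s\le2,\ X\in\Q_2 .
\end{equation}
The choice $s=2$, $X=0$ proves the first assertion.

\medskip\noindent\textbf{Step 3.} \emph{The energy.}
Subtract a constant so that $[v]_4\le C$, using \eqref{poin}. Take $\zeta\in C_c^\infty(\Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Q_1$. Since $\pa_tv=\dv J$,
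\begin{equation}\label{k4}
\int\zeta\,J\cdot\na v=\frac12\int|v|^2\pa_t\zeta-\int J\cdot(v\otimes\na\zeta).
\end{equation}
The same identity holds for $v^s=\varphi_s*v$ and $J^s=\varphi_s*J$, where $0<s\le1$. By Lemma \ref{diff}, $[v-v^s]_2\le Cs$, and $\|\Delta_h(v\otimes\na\zeta)\|_{L^2}\le Cs$ for $\|h\|\le s$. Moving the convolution from $J$ onto $v\otimes\na\zeta$, we see that the right sides of the two identities differ by at most $Cs$.

Each term of $J^s\cdot\na v^s=\sum_iJ_i^s\cdot\pa_iv^s$ is the product of a component of $U(s,\cdot)$ and a function whose $L^2(\Q_2)$ norm is at most $C$. Hence by \eqref{ell} and \eqref{k3},
$$[\na v]_1^2\le C\int\zeta J^s\cdot\na v^s+Cs\le C\big(|U(1)|+s^{-d-8}K^{-\sigma_2}+s\big).$$
Take $s=K^{-\sigma_2/(d+9)}$.
\end{proof}

\begin{theorem}\label{perthm}
Let $0<\de\le R$, and suppose that the periods of $b$ contain a $\de$-dense subgroup of $H=\{x_d=ct\}$. Assume that $cR\le1$ (Case I) or $c\de\ge1$ (Case II). Let $v$ be a $b$-solution in $\Q_R$. Then
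\begin{equation}\label{p1}
[\na v]_r\le C[\na v]_R\qquad\text{for }\de\le r\le R.
\end{equation}
Moreover, for $\de\le r\le R/4$ and $\eta=r/R+\de/r$,
\begin{equation}\label{p2}
|U(r)-U(2r)|\le C\eta^\sigma[\na v]_R,\qquad
[\na v]_r^2\le C|U(r)|[\na v]_R+C\eta^\sigma[\na v]_R^2 .
\end{equation}
\end{theorem}

\begin{proof}
We may take $R=1$. We first check that, after rescaling by $r$, the hypothesis on periods in Lemma \ref{key} holds whenever $1\le K\le\min\{1/r,r/\de\}$. A point of $H_0$ with $\|h\|\le1$ has Euclidean distance from the rescaled $H$ at most $cr\le1/K$ in Case I, and at most $1/(cr)\le\de/r\le1/K$ in Case II. Every point of the rescaled $H$ is within Euclidean distance $2\de/r\le2/K$ of a period.

For $k\ge8$ with $r_k=2^{-k}\ge\de$, put $\rho_k=\frac12+4\sqrt{r_k}$ and
$$m_k=\sup_{X\in\Q_{\rho_k}}[\na v]_{\Q_{r_k}(X)},\qquad \xi_k=\sup_{X\in\Q_{\rho_k}}|U(r_k,X)| .$$
Let $K_k=\min\{r_{k+1}^{-1/2},r_{k+1}/\de\}$. Since $\rho_k-\rho_{k+1}\ge K_kr_{k+1}$, Lemma \ref{key} applies at scale $r_{k+1}$ around each $X\in\Q_{\rho_{k+1}}$, with $K=K_k$ and $m=m_k$. By Young's inequality, it gives \eqref{rec} with $\gamma_k=CK_k^{-\sigma/2}$. The sum of the $\gamma_k$ is bounded by two geometric series. Lemma \ref{seq} yields $m_k\le Cm_8\le C[\na v]_1$, and therefore
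$$[\na v]_{\Q_r(X)}\le C[\na v]_1\qquad\text{for }X\in\Q_{1/2},\ \de\le r\le1/2.$$
(This is trivial if $\de>2^{-8}$.) This proves \eqref{p1}. To get \eqref{p2}, apply Lemma \ref{key} once more at scale $r$, with $m=C[\na v]_1$ and $K=\min\{1/(2r),r/\de\}$.
\end{proof}

\section{Approximation by periodic operators}

In this section $a,H,\Gamma,M,\de$ are as in Theorem \ref{thm2}. The next lemma says that $a$ is close to a periodic coefficient on all but boundedly many blocks of scales $[\La^{-i-1},\La^{-i}]$. The bound does not depend on $\La$.

\begin{lemma}\label{sel}
Let $0<r_0\le1$ with $r_0\ge\de$, and let $\La\ge\La_0(d,N)$ be an integer. Among the integers $i\ge0$ with $\La^{-i}>r_0$, all but at most $39N+14$ have the following properties: $i\ge9$, $\La^{-i-5}\ge r_0$, and there is a coefficient $b$ satisfying \eqref{ell} such that
\begin{enumerate}
\item[(a)] the periods of $b$ contain a $\La^{-i-2}$-dense subgroup of $H$;
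\item[(b)] $|a-b|\le\omega(1/\La)$ a.e.\ in $\Q_{\La^{1-i}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(s)\subset\R^N/\Z^N$ be the open $\La^{-12}$-neighborhood of the image of $\Gamma\cap\Q_s$ under $M$. Its measure is nondecreasing in $s$, and $\La^{-13N}\le|E(s)|\le1$ for large $\La$. Put $r=\La^{-i-4}$ and consider the condition
\begin{equation}\label{good}
|E(\La^2r)|\le\La\,|E(r/\La)| .
\end{equation}
Within a residue class of $i$ modulo $3$, the ratios of these two measures telescope. So \eqref{good} fails for at most $39N$ values of $i$. We also discard the nine values $i\le8$, and the at most five values with $\La^{-i-5}<r_0<\La^{-i}$. Fix any remaining $i$.

We use coordinates rescaled by $r$, in which $\Gamma$ is $\La^{-1}$-dense. Let $f_1,\dots,f_d$ be a Euclidean orthonormal basis of $H$ in these coordinates. Choose $g_l\in\Gamma$ with $\|g_l-f_l\|\le1/\La$. The $\La+1$ sets
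$$E(r/\La)+qMg_l,\qquad q=0,\dots,\La,$$
lie in $E(\La^2r)$. By \eqref{good}, two of them meet. Hence there is $h_l\in\Gamma$ with
$$h_l=q_lg_l+g_l',\qquad 1\le q_l\le\La,\qquad \|g_l'\|\le2/\La,\qquad \dist(Mh_l,\Z^N)\le2\La^{-12}.$$
Since $|h_l/q_l-f_l|\le C/\La$, we have $|\sum z_lh_l|\ge|z|/2$ for all $z\in\R^d$ when $\La$ is large. Thus the $h_l$ form a basis of $H$. As $\|h_l\|\le3\La$, the lattice they generate is $\La^2$-dense in $H$ in the rescaled coordinates.

Let $\mathcal D$ be the set of points whose orthogonal projection on $H$ belongs to $\{\sum z_lh_l:0\le z_l<1\}$. Let $b=a$ on $\mathcal D$, and extend $b$ periodically with respect to the lattice. This gives (a).

A point of $\Q_{\La^5}$ has Euclidean norm at most $2\La^{10}$. It therefore lies in $\mathcal D+h$, where $h=\sum k_lh_l$ with integers $|k_l|\le5\La^{10}$. Then $\dist(Mh,\Z^N)\le10d\La^{-2}$. In the original coordinates, $\|h\|\le15d\La^{11}r\le15d\La^{-2}$, because $i\ge9$. For large $\La$ it follows that $|h|+\dist(Mh,\Z^N)\le1/\La$. Now (b) follows from \eqref{hyp}.
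\end{proof}

\begin{theorem}\label{two}
Let $\pa_tu-\dv(a\na u)=F$ in $\Q_R$, where $R\le1$ and $p>d+2$. Then for $0<r\le R$ with $r\ge\de$,
$$[\na u]_r\le C\Big\{[\na u]_R+R\Big(\fint_{\Q_R}|F|^p\Big)^{1/p}\Big\},$$
where $C$ depends only on $d,n,\mu,p,N,L$.
\end{theorem}

\begin{proof}
It suffices to treat $F=0$. The general case then follows from Lemma \ref{pert} with $b=a$ and $S_j=\Q_{R_j}$, since
$$R_j[F]_{R_j}\le2^{-j(1-(d+2)/p)}R\Big(\fint_{\Q_R}|F|^p\Big)^{1/p}.$$

Write $H=\{x_d=ct\}$. If $r<1/c<R$, we pass first from $R$ to $1/c$ and then from $1/c$ to $r$. So we may assume that $cR\le1$ (Case I) or $cr\ge1$ (Case II). Rescaling by $R\le1$ preserves \eqref{hyp}, with the same $\omega$. Thus we may take $R=1$ and, enlarging $r$ by a factor less than $2$, also $r=r_0=2^{-k_*}$.

\medskip\noindent\textbf{Step 1.} \emph{A partition of the scales.}
Let $\La_j=2^{2^j}$, and fix $j_0\ge1$ with $\La_{j_0}\ge\La_0$. Consider the dyadic intervals $[i2^j,(i+1)2^j)$, $j\ge j_0$, which meet $[0,k_*)$. Call such an interval \emph{good} if $i$ has the properties in Lemma \ref{sel} for $\La=\La_j$, and \emph{bad} otherwise. Good intervals are contained in $[0,k_*)$. There are at most $39N+14$ bad intervals of each length.

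The maximal good intervals are disjoint, and each has a bad parent. So there are at most $2(39N+14)$ of them of each length. The part of $[0,k_*)$ which they do not cover lies in bad intervals of length $2^{j_0}$. We cut this part into at most $C$ unit intervals. Altogether we obtain a partition $0=k_0<k_1<\dots<k_q=k_*$.

Define $U$ as in Section 3, using $a$ and $u$. Set
$$\xi_\nu=|U(2^{-k_\nu})|,\qquad m_0=[\na u]_1,\qquad m_{\nu+1}=\max_{k_\nu<k\le k_{\nu+1}}[\na u]_{2^{-k}} .$$
We shall verify \eqref{rec}. On the unit intervals it holds trivially, with $\gamma_\nu=C$.

\medskip\noindent\textbf{Step 2.} \emph{A good interval.}
Let $[k_\nu,k_{\nu+1})=[i2^j,(i+1)2^j)$ be good, let $\La=\La_j$, and take $b$ from Lemma \ref{sel}. Put $R'=\La^{1-i}$ and $\de'=\La^{-i-2}$. Then $[\na u]_{R'}\le m_\nu^*$. We have $cR'\le1$ in Case I and $c\de'\ge1$ in Case II, so Theorem \ref{perthm} applies to $b$ between the scales $\de'$ and $R'$.

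By \eqref{p1}, we may use Lemma \ref{pert} on the cylinders $\Q_s$ with $s$ dyadic and $\La^{-i-1}\le s\le R'$. Here
$$\Theta\le C\theta_j,\qquad\text{where }\theta_j:=\omega(1/\La)\log\La\le L .$$
We obtain a $b$-solution $v$ in $\Q_{R'}$ such that, for these $s$,
$$[\na u]_s+[\na v]_{R'}\le Cm_\nu^*,\qquad [\na(u-v)]_s\le C\theta_jm_\nu^* .$$
Let $U_v$ be the averages formed with $b$ and $v$. Using also Lemma \ref{sel}(b), we get $|U(s)-U_v(s)|\le C\theta_jm_\nu^*$.

Now restrict to dyadic $s\in[\La^{-i-1},\La^{-i}]$. The sum of $(s/R'+\de'/s)^\sigma$ over these $s$ is at most $C\La^{-\sigma}$. Hence \eqref{p2} and Young's inequality give
$$|U_v(s)-U_v(\La^{-i})|\le C\La^{-\sigma}m_\nu^*,\qquad
[\na v]_s\le C|U_v(s)|+\big(\tfrac12+C\La^{-\sigma/2}\big)m_\nu^* .$$
Replacing $v$ by $u$, we obtain \eqref{rec} with $\gamma_\nu=C(\La_j^{-\sigma/2}+\theta_j)$.

\medskip\noindent\textbf{Step 3.} \emph{Summation.}
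Since $\La_j=\La_{j-1}^2$,
$$\sum_{j\ge j_0}\theta_j\le2\sum_{j\ge j_0}\int_{1/\La_j}^{1/\La_{j-1}}\omega(s)\frac{ds}s\le2L .$$
Each $j$ occurs boundedly many times in the partition, so $\sum\gamma_\nu\le C$. Lemma \ref{seq} gives $[\na u]_{r_0}\le C[\na u]_1$.
\end{proof}

\section{Estimates on thin cylinders}

No regularity or periodicity in $x$ is used in this section.

\begin{lemma}\label{thin0}
Let $(0,\ka^2)$ be a period of $b$, and let $v$ be a $b$-solution in $\Q_R$. Then for $\ka\le\tau\le R$,
$$\fint_{-\tau^2}^{\tau^2}\int_{B_{R/4}}|\na v|^2\le C\fint_{-R^2}^{R^2}\int_{B_R}|\na v|^2 ,$$
where $C$ depends only on $d,n,\mu$.
\end{lemma}

\begin{proof}
We may assume that $R=1$, $\tau\le1/10$ and $\|\na v\|_{L^2(\Q_1)}=1$. Put $T=\ka^2$ and $w=v(\cdot,\cdot+T)-v$. Then $w$ is a $b$-solution in $\Q_{1/2}$, and
$$w=\dv g,\qquad g(x,t)=\int_0^T(b\na v)(x,t+t')\,dt',\qquad \|g\|_{L^2(\Q_{1/2})}\le CT .$$
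Take $\zeta\in C_c^\infty(\Q_{1/2})$ with $\zeta=1$ on $\Q_{1/4}$. By \eqref{cacc} with the cut-off $\zeta^2$, we have $\|\na(\zeta^2w)\|_{L^2}\le C\|\zeta w\|_{L^2}$. Hence
$$\|\zeta w\|_{L^2}^2=-\int g\cdot\na(\zeta^2w)\le CT\|\zeta w\|_{L^2},$$
and so $\|\na w\|_{L^2(\Q_{1/4})}\le CT$.

Consider the slabs $P_i=B_{1/4}\times(iT,(i+1)T)$ contained in $\Q_{1/4}$. Their number is comparable to $1/T$. Let $\beta_i=\|\na v\|_{L^2(P_i)}$. Then $\min\beta_i\le CT^{1/2}$. Also $|\beta_{i+1}-\beta_i|\le\|\na w\|_{L^2(P_i)}$, so by the Cauchy inequality
$$\sum_i|\beta_{i+1}-\beta_i|\le CT^{-1/2}\|\na w\|_{L^2(\Q_{1/4})}\le CT^{1/2}.$$
Thus $\beta_i^2\le CT$ for all $i$. Finally, $B_{1/4}\times(-\tau^2,\tau^2)$ is covered by at most $C\tau^2/T$ of these slabs.
\end{proof}

\begin{lemma}\label{thin}
Let $\mathcal A(x,t,s)$ satisfy \eqref{ell}, be $1$-periodic in $s$, and satisfy
$|\mathcal A(x,t,s)-\mathcal A(x,t',s)|\le\omega(|t-t'|)$. Let $a=\mathcal A(x,t,t/\ka^2)$, and let $\pa_tu-\dv(a\na u)=F$ in $S_0=B_5\times(-1,1)$. Then for $p>2$ and $\ka\le\tau\le1$,
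$$[\na u]_{B_1\times(-\tau^2,\tau^2)}\le C\big\{[\na u]_{S_0}+\|F\|_{L^p(S_0)}\big\},$$
where $C$ depends only on $d,n,\mu,p,L$.
\end{lemma}

\begin{proof}
Let $b=\mathcal A(x,0,t/\ka^2)$. For $R_j=2^{-j}\ge\ka$ put $S_j=B_{1+4R_j}\times(-R_j^2,R_j^2)$.

We check \eqref{pert0}. Let $v$ be a $b$-solution in $S_j$ and $l>j$. Apply Lemma \ref{thin0} in $\Q_{R_j}(x_0,0)$ with $\tau=R_l$, and integrate over $x_0\in B_{1+3R_j}$. Each point of $B_{1+4R_l}$ belongs to $B(x_0,R_j/4)$ for a set of centers $x_0$ of measure $|B_{R_j/4}|$. Each point of $B_{1+4R_j}$ belongs to $B(x_0,R_j)$ for a set of measure at most $|B_{R_j}|$. Fubini's theorem gives $[\na v]_{S_l}\le C[\na v]_{S_j}$.

Moreover, $\Theta\le2/\mu+\sum_{j\ge1}\omega(4^{-j})\le C$ and $R_j[F]_{S_j}\le CR_j^{1-2/p}\|F\|_{L^p(S_0)}$. The result follows from Lemma \ref{pert}, with $l$ such that $\tau\le R_l<2\tau$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

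\begin{proof}[Proof of Theorem \ref{thm2}]
For $r\le3R/4$, estimate \eqref{res2} follows from Lemma \ref{ext} and Theorem \ref{two}. For larger $r$ it is trivial. If $\Gamma=H$, apply \eqref{res2} with radius $R/2$ at each point of $Q_{R/2}$, and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal R=[\na u]_{Q_1}+\|F\|_{L^p(Q_1)}$, and extend $u$ to $\Q_{3/4}$ by Lemma \ref{ext}. The coefficient $a=A(x,t,x/\va,t/\ka^2)$ satisfies \eqref{hyp} with
$$H=\{t=0\},\qquad \Gamma=\va\Z^d\times\{0\},\qquad M=0,\qquad \de=\sqrt d\,\va .$$
Put $\ell=\min\{\va,1/100\}$. For $X_0=(x_0,t_0)\in\Q_{1/2}$ we have
\begin{equation}\label{cell}
[\na u]_{\Q_{5\ell}(X_0)}\le C\mathcal R .
\end{equation}
Indeed, this follows from Theorem \ref{two} in $\Q_{1/4}(X_0)$ if $\de\le1/4$, and it is trivial otherwise.

Let $\tau_0=\min\{\ell,\ka\}$. We claim that
\begin{equation}\label{cell2}
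[\na u]_{B(x_0,\ell)\times(t_0-\tau_0^2,\,t_0+\tau_0^2)}\le C\mathcal R .
\end{equation}
If $\ka\ge\ell$, this follows from \eqref{cell}. If $\ka<\ell$, translate by $X_0$ and rescale by $\ell$. The coefficient takes the form required in Lemma \ref{thin}, with $\ka/\ell$ in place of $\ka$. The rescaled right side has $L^p$ norm at most $\ell^{1-(d+2)/p}\|F\|_{L^p(Q_1)}$. So Lemma \ref{thin} and \eqref{cell} give \eqref{cell2}.

Since $r\ge\ell$ and $\tau\ge\tau_0$, we can cover $Q_{r,\tau}$ by cylinders as in \eqref{cell2} with total measure at most $C|Q_{r,\tau}|$. This proves \eqref{res1}.
\end{proof}

\begin{proof}[Proof of the estimates in Corollary \ref{cor1}]
For (i), choose $H=\{x_i=0\}$ or $H=\{t=0\}$ so that the slow variables along $H$ do not belong to $\mathcal V$. Apply Theorem \ref{thm2} with $M=0$, $\Gamma=H\cap(\va\Z^d\times\ka^2\Z)$ and $\de=\sqrt d(\va+\ka)$. The factor $\sqrt d$ only changes the constant.

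For (ii), take $\Gamma=H=\{x_i=0\}$ or $\Gamma=H=\{t=0\}$, respectively, and $M(x,t)=(x/\va,t/\ka^2)$. Then \eqref{hyp} follows from \eqref{per} and the continuity assumption. The necessity of the conditions on $\mathcal V$ is shown in Section 7.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\mathsf Rx=(x_1,\dots,x_{d-1},-x_d)$. For $x_d<0$, redefine $a(x,t)$ as $\mathsf R\,a(\mathsf Rx,t)\mathsf R$, where $\mathsf R$ acts on the spatial indices. The new coefficient satisfies \eqref{ell} and \eqref{hyp}. Extend $u$ and $F$ oddly in the Dirichlet case and evenly in the conormal case. The extension is a solution in $Q_R$, and Theorem \ref{thm2} applies.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{lemma}\label{exA}
There are $\alpha:\R^2\to[\frac14,4]$ and a weak solution $z$ of $z_s=(\alpha z_y)_y$ in $\R^2$, with $z_y\in L^2_{\rm loc}$, such that $\alpha$ and $z-y$ are $1$-periodic in $y$, $\alpha=1$ and $z=y$ for $|s|\ge\frac12$, and
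$$\int_0^1|z_y(y,s)|^2\,dy\to\infty\qquad\text{as }s\uparrow0 .$$
\end{lemma}

\begin{proof}
We construct functions $P>0$ and $J$, periodic in $y$, with $P_s=J_{yy}$ and $P=J=1$ initially. We then set $\alpha=J/P$ and $z=y+\int_{-1/2}^sJ_y\,ds'$, so that $z_y=P$ and $z_s=(\alpha z_y)_y$.

Let $P_0=1$. Given a smooth positive periodic function $P_k$, choose a large integer $n_k$ and put $T_k=(2\pi n_k)^{-2}$. On a time interval of length $T_k$, with elapsed time $s'$, set
$$J=P_k\big(1-\tfrac12\cos2\pi n_ky\big),\qquad
P=P_k+s'J_{yy}=P_k\Big(1+\frac{s'}{2T_k}\cos2\pi n_ky\Big)+O(n_k^{-1}).$$
Let $P_{k+1}$ be the value of $P$ at $s'=T_k$. As $n_k\to\infty$,
$$\int_0^1P^2\,dy=\Big(1+\frac{s'^2}{8T_k^2}\Big)\int_0^1P_k^2\,dy+o(1),$$
uniformly in $s'$. So for $n_k$ large we have $T_k\le8^{-k-1}$ and
$$\frac38\le\frac P{P_k}\le2,\qquad \frac14\le\frac JP\le4,\qquad \int_0^1P_{k+1}^2\ge\frac{11}{10}\int_0^1P_k^2 .$$
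Place these intervals one after another so that they accumulate at $s=0$, and let $P=J=1$ before them. Their total length is less than $\frac12$. Then $\int_0^1P^2dy\to\infty$ as $s\uparrow0$, while
$$\int_{-1/2}^0\int_0^1P^2\le\frac12+\sum_k8^{-k-1}4^{k+1}<\infty .$$
By the equation, $z(\cdot,s)-y$ has a limit in $L^2(0,1)$ as $s\uparrow0$. The derivative of $z(\cdot,0)$ is a probability measure on $\R/\Z$.

For $0<s<\frac14$ we take $\alpha=1$ and solve the heat equation. At $s=\frac14$ we then have $P=1+q$, where $q$ is smooth, has mean zero, and satisfies $|q|\le2\sum_{k\ge1}e^{-\pi^2k^2}<1/100$. Let $\tilde q$ be the periodic solution of $\tilde q''=q$ with mean zero, so that $|\tilde q|\le1/100$. For $\frac14<s<\frac12$ take $P=1+(2-4s)q$ and $J=1-4\tilde q$. Then $P=1$ at $s=\frac12$. Since $z-y$ always has mean zero, $z=y$ at that time.
\end{proof}

We also recall the radial examples. Let $(\rho,\theta)$ be polar coordinates for $y\in\R^2$. For measurable $g:(0,\infty)\to[\frac12,1]$, put
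\begin{equation}\label{exB}
\mathsf B=g^{-1}e_\rho\otimes e_\rho+g\,e_\theta\otimes e_\theta,\qquad
f(\rho)=\rho\exp\int_\rho^1\frac{1-g(s)}s\,ds,\qquad Z=f\cos\theta .
\end{equation}
Since $\rho f'=gf$, the field $\mathsf B\na Z$ is a rotated gradient of $f\sin\theta$. Hence $Z\in H^1_{\rm loc}$, $\dv(\mathsf B\na Z)=0$ and $|\na Z|\ge f/(2\rho)$.

Take in particular $g=\frac12$ for $\rho<\frac14$ and $g=1$ otherwise. Then $\mathsf B=I$ and $Z=y_1$ for $\rho>\frac14$, so $\mathsf B$ and $Z-y_1$ can be repeated periodically. We denote the resulting pair by $(\mathsf B_0,Z_0)$. It satisfies $|\na Z_0|\ge\frac14\rho^{-1/2}$ for $\rho<\frac14$. When $d>2$, these matrices are completed by the identity in the other variables.

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) For $A=\mathsf B_0(y_1,y_2)$ and $u=\va Z_0(x_1/\va,x_2/\va)$ we have $[\na u]_{Q_1}\le C$, while $[\na u]_{Q_{r,\tau}}\ge\frac14(\va/r)^{1/2}$ for $r\le\va/4$. This treats the case of small $r/\va$.

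Next let $\ell=\va/\lceil\va/\ka\rceil$, so that $\frac12\min\{\va,\ka\}\le\ell\le\min\{\va,\ka\}$. For $|t|\le\ka^2/2$ set
$$a=\alpha(x_1/\ell,t/\ell^2)I,\qquad u=\ell z(x_1/\ell,t/\ell^2),$$
and extend both with period $\ka^2$ in $t$. As $u=x_1$ at $|t|=\ka^2/2$, the extension is a solution. The coefficient has the form $A(x/\va,t/\ka^2)$ with $A$ periodic, and $[\na u]\le C$ on every translate of $Q_1$. The mean of $[\na u]^2_{Q_{r,\tau}+(x_0,0)}$ over $x_0\in[0,\ell]^d$ equals
$$\fint_{-(\tau/\ell)^2}^0\int_0^1|z_y|^2\,dy\,ds ,$$
which tends to infinity as $\tau/\ell\to0$. A suitable translation in $x$ completes the proof of (a).

(b) The linear forms vanishing on $H$ make up a space of dimension at least two. If it contains $t$, then after a rotation it also contains $x_1$. In that case take $a=\alpha(x_1,t)I$ and $u=z(x_1,t)$.

Otherwise, after a rotation it contains forms $y_i=x_i-b_it$, $i=1,2$, with $b_i\in\R$. Let $\psi(y)$ be the function $b_1y_2-b_2y_1$ truncated at $\pm1$, and set
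$$a=\mathsf B_0(y)+\begin{pmatrix}0&\psi(y)\\-\psi(y)&0\end{pmatrix},\qquad u=Z_0(y).$$
Near the origin, $\dv(a\na u)=-b_1\pa_1Z_0-b_2\pa_2Z_0=\pa_tu$, and $\na u$ is unbounded.

(c) Use \eqref{exB} with $g=1-c_0\min\{\omega,1\}$. For $|y|\le|y'|$,
$$|\mathsf B(y)-\mathsf B(y')|\le Cc_0\,\omega(|y-y'|)+Cc_0\,\omega(|y|)\min\{1,|y-y'|/|y|\}.$$
By concavity this is at most $\omega(|y-y'|)$ if $c_0$ is small. On the other hand, $f(\rho)/\rho\to\infty$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of the necessity in Corollary \ref{cor1}]
The coefficient $\mathsf B_0$, and the coefficient $\alpha$ repeated with period one in time, are periodic functions of two variables. Both admit entire solutions whose gradients are not locally bounded.

If $\mathcal V$ contains two slow variables, use the appropriate example in those variables. The operator is then independent of $\va$ and $\ka$, so the estimate in (i) would bound the gradient. If $\mathcal V$ is not as in (ii), it meets two different pairs among $\{x_1,y_1\},\dots,\{x_d,y_d\},\{t,s\}$. Take $\va=\ka=1$ and use the appropriate example in two such variables.
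\end{proof}

\begin{remark}
The layers in the model case of Theorem \ref{thm2} cannot be replaced by level sets of a smooth function close to $x_d$. Let $f$ be smooth, and put $\phi=x_d-\va f(X)$ and $A(\lambda,y)=\frac{11}5+2\sin2\pi(y-\lambda/\va)$. Then $A$ is periodic and uniformly Lipschitz in $y$, and $\phi\to x_d$ locally in $C^2$ as $\va\to0$. But
$$A(\phi(X),x_d/\va)=\tfrac{11}5+2\sin2\pi f(X)$$
can be any smooth function with values in $[\frac14,4]$. A uniform Lipschitz estimate for these coefficients would pass, by approximation, to the coefficient in Lemma \ref{exA}, which is impossible.
\end{remark}

\end{document}
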